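\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\meas}{meas}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\av}[1]{\langle #1\rangle}

\title[Resonance on dyadic intervals]{The resonance method on dyadic intervals\\ and large values of both signs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11L03; Secondary 11N37, 11P21, 43A46}

\begin{document}

\begin{abstract}
Theorems of Sourmelidis and Lamzouri show that $M$ terms of a trigonometric series with non-negative coefficients resonate in at least one out of every $O(M)$ consecutive dyadic intervals, up to logarithmic terms. We prove that they resonate in all dyadic intervals with a total of $O(M)$ exceptions, which is best possible. We also prove that either the series takes still larger values, or comparable values occur for every choice of phases and in every sufficiently long interval. For the divisor and circle problems this gives extreme values of the conjectured order in most intervals $[X,2X]$. It also shows that the conjectured upper bound implies the lower bound, with both signs, in every interval $[X,X+X^{1/2+\delta}]$. For the Piltz divisor problem we improve Hafner's $\Omega_\pm$-result for every $k\geq4$, raising the exponent of $\log\log x$ from about $\frac12k\log k$ to about $\frac12k^2$.
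\end{abstract}

\maketitle

\section{Introduction and main results}

Given real numbers $\lambda_1,\lambda_2,\dots$ and a summable sequence $f(n)\geq0$, we study the series
\[
F(x):=\sum_{n\geq1}f(n)\e(\lambda_nx)\quad\text{and}\quad G(x):=\sum_{n\geq1}g(n)\e(\lambda_nx),\qquad |g(n)|=f(n),
\]
where $\e(x):=e^{2\pi ix}$. Improving on Soundararajan \cite{Sound03}, Sourmelidis \cite[Theorem 1.1]{Sour} proved the following for increasing non-negative frequencies. If $\cM$ is a set of $M$ indices with $2|\lambda_m-\lambda_N|\leq\lambda_N$ for $m\in\cM$, then for all real $\beta$ and $T>Y\geq1$
\begin{equation}\label{eq:Sour}
\max_{x\in[Y/2,2T]}\bigl|\Re\bigl(e^{i\beta}F(x)\bigr)\bigr|\geq C\sum_{m\in\cM}f(m)-\frac{4F(0)}{\pi^2Y\lambda_N}+O\biggl(\frac{2^MY\log T}{T}\sum_{\lambda_n\leq2\lambda_N}f(n)\biggr),
\end{equation}
with an absolute $C>0$. Mahatab \cite{Mah} found a similar bound independently. For $0<|\beta|<\pi/2$, Lamzouri \cite[Theorem 1.2]{Lam26} then removed both the absolute value and the restriction on $\lambda_m$. Given $0<\delta<\cos\beta$ and $0<r<1$, he showed that for some $\alpha>0$ and all $T>Y>3$
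\begin{equation}\label{eq:Lam}
\max_{x\in[Y,T]}\Re\bigl(e^{i\beta}F(x)\bigr)\geq\delta r\sum_{m\in\cM}f(m)+O\biggl(F(0)\Bigl(\frac{1+r}{1-r}\Bigr)^M\Bigl(\frac{Y\log T}{T}\Bigr)^{\alpha}\biggr).
\end{equation}

These inequalities were designed for the error terms
\[
\Delta(x):=\sum_{n\leq x}d(n)-x\log x-(2\gamma-1)x\quad\text{and}\quad P(x):=\sum_{n\leq x}r(n)-\pi x
\]
of the divisor and circle problems. To treat them together, we let $(D(x),\kappa)$ stand for either of
\[
\bigl(x^{-1/4}\Delta(x),\,2^{4/3}-1\bigr),\qquad\bigl(-x^{-1/4}P(x),\,2^{1/3}-1\bigr),
\]
and put
\[
W(X):=(\log X)^{1/4}(\log_2X)^{3\kappa/4},\qquad\psi(V):=V^4(\log V)^{-3\kappa}.
\]
Here $\log_j$ is the $j$-fold logarithm. As usual $u=\Omega_+(v)$ means $\limsup u/v>0$, $u=\Omega_-(v)$ means $\liminf u/v<0$, and $\Omega_\pm$ means both. The \emph{logarithmic measure} of a set $\mathcal E\subseteq(0,\infty)$ is $\int_{\mathcal E}\mathrm{d}T/T$.

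From \eqref{eq:Lam} Lamzouri deduced that $D=\Omega_+(W)$. He had conjectured in \cite{Lam25} that $W$ is the maximal order of $|D|$, and \cite{Sour} records the conjecture in the dyadic form $\max_{[X,2X]}\Delta\asymp X^{1/4}W(X)$, and likewise for $P$. In the other direction, Corr\'adi and K\'atai \cite{CK} obtained only $D=\Omega_-(\exp(c(\log_2x)^{1/4}(\log_3x)^{-3/4}))$.

Thus \eqref{eq:Sour} and \eqref{eq:Lam} leave open both the location of the large values and the opposite sign. Both need $T/Y$ to be exponentially large in $M$. With $M\asymp\log T$, they guarantee only boundedly many good dyadic intervals up to $T$. Our first theorem bounds the total number of bad ones. It applies to every $G$ with
\begin{equation}\label{eq:sector}
\Re g(n)\geq f(n)\cos\beta\quad\text{for all }n,\qquad|\beta|<\pi/2,
\end{equation}
and in particular to $G=e^{i\beta}F$.

\begin{thm}\label{thm:main}
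Assume \eqref{eq:sector} and let $0<\eps<\cos\beta$. Let $\cM_1,\dots,\cM_J$ be disjoint non-empty finite sets of indices on which $f$ is positive, and put
\[
S:=\sum_{j\leq J}\Bigl(\sum_{m\in\cM_j}f(m)^2\Bigr)^{1/2},\qquad L:=\sum_{j\leq J}\log(2\#\cM_j)+\log\frac{F(0)}{S}.
\]
Then for all $T>0$ outside a set of logarithmic measure $O(\eps^{-4}L)$ we have
\[
\meas\bigl\{x\in[T,(1+\eps)T]:\Re G(x)\geq(\cos\beta-\eps)S\bigr\}\geq T\exp\bigl(-O(\eps^{-2}L)\bigr).
\]
The implied constants are absolute.
\end{thm}

If the $\cM_j$ are the singletons of $\cM$, then $S=\sum_{m\in\cM}f(m)$ and $L=M\log2+\log(F(0)/S)$. The main term of \eqref{eq:Lam} is therefore reached in all but $O_\eps(L)$ of the intervals $[2^j,2^{j+1}]$, $j\in\mathbb Z$. For arbitrary $\beta$ one may apply the theorem to the series $F_1$ in Soundararajan's convolution inequality \cite[(2.1)]{Sour}. This gives \eqref{eq:Sour} on $[T/2,2T]$, with $C=1/4-\eps$ and without the last term, for all $T\geq Y$ outside a set of logarithmic measure $O_\eps(L)$. Larger sets $\cM_j$ let the resonator use many more than $\log T$ terms. We show in Section \ref{sec:limits} that the constant $\cos\beta$ and the range of $\beta$ are optimal, and that both terms of $L$ are needed.

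The second theorem deals with arbitrary phases and with intervals in arbitrary position. Let $h\geq2$ be an integer and $\eta>0$. We say that a finite set $\cH$ of indices satisfies $\mathrm H(h,\eta)$ if
\[
\Bigl|\lambda_n-\sum_{m\in\cH}\nu_m\lambda_m\Bigr|\geq\eta
\]
whenever $f(n)>0$ and $\nu\in\{0,\pm1\}^{\cH}$ has fewer than $h$ non-zero entries, except when the sum is the single term with $m=n$ and $\nu_m=1$. For $h=2$ this holds as soon as the frequencies are $\eta$-separated and at least $\eta$.

\begin{thm}\label{thm:second}
For $|\beta|<\pi/2$ there is $C=C(\beta)$ with the following property. Let $M\geq1$ be an integer and let $\cH$ be a set of $N\geq2M$ indices with $f(m)\geq\tau>0$ for $m\in\cH$. Let $T>Y>0$ satisfy
\begin{equation}\label{eq:room}
\log(T/Y)\geq C\bigl(M+\log(F(0)/\tau)\bigr),
\end{equation}
and assume that $\cH$ satisfies $\mathrm H(h,1/Y)$. Then either
\[
\max_{x\in[Y,T]}\Re\bigl(e^{i\beta}F(x)\bigr)\geq\frac{\cos\beta}{128}N\tau,
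\]
or else, for every $G$ with $|g(n)|=f(n)$ and every closed interval $I$ of length $T$,
\[
\max_{x\in I}\Re G(x)\geq\frac{M\tau}{8}\Bigl(\frac MN\Bigr)^{1/(h-1)}.
\]
\end{thm}

Theorem \ref{thm:main} would give a lower bound of order $M\tau$ here. So either that bound can be multiplied by $N/M$, or it extends to all phases and positions. The loss in the second case is only a constant factor once $h\gg\log(N/M)$.

Both proofs use the resonance method of Soundararajan \cite{Sound08}, in the additive form of \cite{Sour,Mah,Lam26}. Those papers rely on a kernel whose Fourier transform is positive or lies in a sector, and such a kernel cannot be supported on $[T,2T]$. We use the plain average over $[T,(1+\eps)T]$ instead. It differs from a positive average by a multiple of the derivative of a monotone function of $\log T$, and this derivative is small for most $T$. Choosing a scale at which a monotone quantity is nearly stationary is a familiar device; see for instance Bourgain \cite{Bou86}. The quantity $S$ is modelled on Montgomery-Smith's partition norm \cite{MS}. For Theorem \ref{thm:second} we adapt Pisier's extraction of quasi-independent sets \cite{Pis} (see also \cite{Bou85}) to approximate relations, and then use a Riesz product.

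\begin{cor}\label{cor:dyadic}
There is an absolute constant $C$ such that, for every $V\geq2$,
\[
\meas\{x\in[X,2X]:D(x)\geq V\}\geq Xe^{-C\psi(V)}
\]
for all $X\geq1$ outside a set of logarithmic measure at most $C\psi(V)$. In particular, for $0<\eps<1$,
\[
\sup_{x\in[X,2X]}D(x)\geq\eps W(X)
\]
for all $X$ outside a set of upper logarithmic density $O(\eps^4)$.
\end{cor}

Up to the value of $C$, the factor $e^{-C\psi(V)}$ is the probability given by the random model. Such tail estimates were proved in \cite{Lam25} for $V$ up to a power of $\log_2X$. The corollary gives the lower bound for most $X$ in the whole range $V\leq cW(X)$.

\begin{cor}\label{cor:product}
Let $0<\delta\leq1/2$ and let $X$ be large in terms of $\delta$. For every interval $I\subseteq[X,2X]$ of length $X^{1/2+\delta}$ and for either sign,
\[
\Bigl(\sup_{1\leq x\leq X}D(x)\Bigr)^3\cdot\sup_{x\in I}\bigl(\pm D(x)\bigr)\gg_\delta W(X)^4.
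\]
\end{cor}

This unconditional inequality contains Lamzouri's theorem $D=\Omega_+(W)$. If that theorem is sharp, that is, if $D\leq CW$, then $D$ takes values of both signs and of size $\gg W(X)$ in every such $I$. Hence the dyadic conjectures for $\Delta$ and $P$ follow in full from the upper bound $|D|\ll W$ alone.

In the Piltz problem we obtain both signs unconditionally. Let $\Delta_k(x)$ be the difference between $\sum_{n\leq x}d_k(n)$ and the residue of $\zeta(s)^kx^s/s$ at $s=1$.

\begin{cor}\label{cor:piltz}
Let $k\geq4$. Put $a=0$ if $k\equiv1\pmod4$, $a=1/2$ if $k$ is even, and $a=1$ if $k\equiv3\pmod4$. Then
\[
\Delta_k(x)=\Omega_\pm\bigl((x\log x)^{\frac{k-1}{2k}}(\log_2x)^{\vartheta}\bigr)\quad\text{for every}\quad\vartheta<\vartheta_k:=\frac{k^2-1}{2k}\cdot\frac{k^{2(k-a)/(k+1)}-1-2a}{k-1-2a}.
\]
\end{cor}

The previous two-sided result is due to Hafner \cite{Haf}, with $\frac{k-1}{2k}(k\log k-k+1)+k-1$ in place of $\vartheta_k$. Our exponent is larger for every $k\geq4$. For example, $\vartheta_4=4.65\ldots$ and $\vartheta_5=8.17\ldots$ replace $3.95\ldots$ and $5.61\ldots$, and $\vartheta_k\sim k^2/2$ replaces $\frac12k\log k$. Karak and Mahatab \cite{KM} reach Soundararajan's exponent $\frac{k+1}{2k}(k^{2k/(k+1)}-1)$ with one specified sign if $k\not\equiv1\pmod4$, and with no specified sign if $k\equiv1\pmod4$. In the latter case $\vartheta_k$ equals Soundararajan's exponent.

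\begin{rem}
One would like to know unconditionally that $\sup_{[X,2X]}(\pm D)\gg W(X)$ for both signs and all large $X$. We do not prove this. Corollary \ref{cor:dyadic} gives it for one sign and most $X$, and Corollary \ref{cor:product} shows that it can fail only if the conjectured upper bound is false.
\end{rem}

\section{Proofs of the main results}

We begin with some notation for absolutely convergent series $A(x)=\sum_\xi a(\xi)\e(\xi x)$, where $\xi$ runs over countably many distinct real numbers. We write $A\succeq B$ if all coefficients of $A-B$ are non-negative. This order is preserved under multiplication by a series $\succeq0$. For $T>0$ put
\[
\av{A}_T:=\sum_\xi\frac{a(\xi)}{1+T|\xi|}.
\]
This functional respects $\succeq$, and it is non-increasing in $T$ when $A\succeq0$. By P\'olya's criterion $1/(1+|u|)$ is the Fourier transform of a probability measure $\mu$, so that
\begin{equation}\label{eq:polya}
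\av{A}_T=\int_{\mathbb R}A(Tx)\dd\mu(x).
\end{equation}
A \emph{resonator} is a series $\Pi\succeq1$ with $\Pi(x)\geq0$ for all real $x$. For a resonator we have
\begin{equation}\label{eq:trivial}
\av{\Pi}_T\geq1,\qquad\av{F\Pi}_T=\av{\Pi\,\Re F}_T\leq F(0)\av{\Pi}_T.
\end{equation}

\begin{lem}\label{lem:local}
Assume \eqref{eq:sector}. Let $\Pi$ be a resonator, $0<\eps\leq1$ and $0\leq v\leq s$ with $s>0$. For all $T>0$ outside a set of logarithmic measure at most $60\eps^{-2}\log\bigl(\Pi(0)(1+F(0)/s)\bigr)$,
\[
\frac1{\eps T}\int_T^{(1+\eps)T}\bigl(\Re G(x)-v\bigr)\Pi(x)\dd x\geq(\cos\beta-\eps)\av{F\Pi}_T-(v+\eps s)\av{\Pi}_T.
\]
\end{lem}

\begin{proof}
Let $A:=(F+s)\Pi=\sum a(\xi)\e(\xi x)$, so that $a(\xi)\geq0$ and $a(0)\geq s$. Put
\[
\rho(T):=-T\frac{\mathrm d}{\mathrm dT}\av{A}_T=\sum_\xi a(\xi)\frac{T|\xi|}{(1+T|\xi|)^2}.
\]
As $T$ goes from $0$ to $\infty$, $\av{A}_T$ decreases from $A(0)$ to $a(0)$. Hence
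\[
\int_0^\infty\frac{\rho(T)}{\av{A}_T}\frac{\mathrm dT}{T}=\log\frac{A(0)}{a(0)}\leq\log\bigl(\Pi(0)(1+F(0)/s)\bigr).
\]
Outside a set of the stated measure we therefore have $\rho(T)\leq\eps^2\av{A}_T/60$. Fix such a $T$.

The mean of $\e(\xi x)$ over $[T,(1+\eps)T]$ is $m(T\xi)$, where $|m(u)-1|\leq4\pi|u|$ and $|m(u)|\leq1/(\pi\eps|u|)$. Using the first bound for $|u|\leq1$ and the second for $|u|\geq1$, we find
\[
\Bigl|m(u)-\frac1{1+|u|}\Bigr|\leq\frac{60}{\eps}\cdot\frac{|u|}{(1+|u|)^2}.
\]
The coefficients of $(G-v)\Pi$ are bounded in modulus by those of $A$. So the mean of $(G-v)\Pi$ differs from $\av{(G-v)\Pi}_T$ by at most
\[
60\eps^{-1}\rho(T)\leq\eps\av{F\Pi}_T+\eps s\av{\Pi}_T.
\]
Finally, $\av{\e(\lambda_n\,\cdot)\Pi}_T\geq0$ for every $n$, so \eqref{eq:sector} gives $\Re\av{G\Pi}_T\geq\cos\beta\,\av{F\Pi}_T$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta:=\eps/4$, $\ell:=\lceil\delta^{-2}\rceil$ and $p(y):=1+y+\dots+y^{2\ell}$. This polynomial is positive on $\mathbb R$. Put
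\[
s_j:=\Bigl(\sum_{m\in\cM_j}f(m)^2\Bigr)^{1/2},\quad Z_j(x):=\frac1{s_j}\sum_{m\in\cM_j}f(m)\e(\lambda_mx),\quad y_j:=\Re Z_j,\quad\Pi:=\prod_{j\leq J}p(y_j).
\]
Then $\Pi$ is a resonator. By the Cauchy--Schwarz inequality $y_j(0)^2\leq\#\cM_j$, whence
\begin{equation}\label{eq:Pi0}
\Pi(0)\leq\prod_{j\leq J}(2\ell+1)(\#\cM_j)^\ell\leq\prod_{j\leq J}(2\#\cM_j)^{2\ell}.
\end{equation}
Since $Z_j\overline{Z_j}\succeq1$, the binomial theorem gives $y_j^{2i}\succeq4^{-i}\binom{2i}{i}\geq1/(2\sqrt i)$ for $i\geq1$. Summing over $i$, we obtain $p(y_j)\succeq\sqrt\ell\geq1/\delta$, and so
\[
y_jp(y_j)\succeq p(y_j)-1\succeq(1-\delta)p(y_j).
\]
As $\Re F\succeq\sum_js_jy_j$, it follows that $\Pi\,\Re F\succeq(1-\delta)S\,\Pi$. Thus $\av{F\Pi}_T\geq(1-\delta)S\av{\Pi}_T$ for every $T$.

Apply Lemma \ref{lem:local} with $\delta$ in place of $\eps$, with $s=S\leq F(0)$ and with $v=(\cos\beta-4\delta)S$. By \eqref{eq:Pi0} the exceptional set has logarithmic measure $O(\eps^{-4}L)$. For all other $T$,
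\[
\frac1{\delta T}\int_T^{(1+\delta)T}(\Re G-v)\Pi\dd x\geq\bigl((\cos\beta-\delta)(1-\delta)-\cos\beta+3\delta\bigr)S\av{\Pi}_T\geq\delta S.
\]
The integrand is at most $F(0)\Pi(0)$, and it is non-positive where $\Re G<v$. Hence $\Re G\geq v$ on a set of measure at least $\delta^2TS/(F(0)\Pi(0))$. By \eqref{eq:Pi0} this is the bound claimed.
\end{proof}

For a vector $\nu$ with entries in $\{0,\pm1\}$, write $|\nu|$ for the number of its non-zero entries and $\nu\cdot\lambda:=\sum\nu_m\lambda_m$. A set $\cM$ is \emph{$\eta$-dissociated} if $|\nu\cdot\lambda|>\eta$ for all non-zero $\nu\in\{0,\pm1\}^{\cM}$.

\begin{lem}\label{lem:extract}
Assume \eqref{eq:sector}. Let $\cH$ be a set of $N\geq2M$ indices with $f(m)\geq\tau>0$ for $m\in\cH$, and let \eqref{eq:room} hold with a sufficiently large $C=C(\beta)$. Put $\eta:=(YT)^{-1/2}$. If
\[
\max_{x\in[Y,T]}\Re G(x)<\frac{\cos\beta}{128}N\tau,
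\]
then $\cH$ has an $\eta$-dissociated subset with $M$ elements.
\end{lem}

\begin{proof}
Suppose that there is no such subset. Call $\nu\in\{0,\pm1\}^{\cH}$ a \emph{relation} if $|\nu\cdot\lambda|\leq\eta|\nu|$. The zero vector is a relation, and so is the sum of two relations with disjoint supports.

Given $\mathcal A\subseteq\cH$ with $2M$ elements, choose a relation $\nu$ supported in $\mathcal A$ with $|\nu|$ maximal. The complement in $\mathcal A$ of its support is $\eta$-dissociated, and so has fewer than $M$ elements. Thus every such $\mathcal A$ supports a relation with $M<|\nu|\leq2M$. A given $\nu$ is supported in a proportion at most $(2M/N)^{|\nu|}$ of the sets $\mathcal A$. Therefore
\begin{equation}\label{eq:relations}
\sum_{\substack{\nu\text{ a relation}\\M<|\nu|\leq2M}}(2M/N)^{|\nu|}\geq1.
\end{equation}

Let $B(x):=\sum_{m\in\cH}\cos(2\pi\lambda_mx)$ and $\theta:=32M/N$. Then $\Pi:=\exp(\theta B)$ is a resonator with $\Pi(0)=e^{32M}$, and
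\[
\Pi\succeq\prod_{m\in\cH}\bigl(1+\theta\cos(2\pi\lambda_mx)\bigr)=\sum_\nu(16M/N)^{|\nu|}\e\bigl((\nu\cdot\lambda)x\bigr).
\]
For $T_0\leq1/(2M\eta)$, it follows from \eqref{eq:relations} that $\av{\Pi}_{T_0}\geq8^M/2\geq e^M$. By \eqref{eq:polya} and H\"older's inequality, the function $u\mapsto\log\av{\exp(uB)}_{T_0}$ is convex. It vanishes at $0$, so its derivative at $\theta$ is at least $M/\theta=N/32$. Hence
\[
\av{F\Pi}_{T_0}\geq\tau\av{B\Pi}_{T_0}\geq s\av{\Pi}_{T_0},\qquad s:=N\tau/32.
\]

Apply Lemma \ref{lem:local} with this $s$, with $\eps=\frac14\cos\beta$ and with $v=\eps s$. The interval $[Y,1/(2M\eta)]$ has logarithmic measure $\frac12\log(T/Y)-\log(2M)$, so by \eqref{eq:room} it contains a non-exceptional $T_0$. For this $T_0$ the right-hand side in Lemma \ref{lem:local} is positive. Therefore $\Re G>v=N\tau\cos\beta/128$ somewhere in $[T_0,2T_0]\subseteq[Y,T]$, a contradiction.
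\end{proof}

\begin{lem}\label{lem:riesz}
Let $\cM$ be an $\eta$-dissociated set of $M$ indices satisfying $\mathrm H(h,\eta)$, and let $T\geq2^M/\eta$. The resonator $\Pi(x):=\prod_{m\in\cM}(1+\cos(2\pi\lambda_mx))$ satisfies $\av{\Pi}_T\leq2$, and hence $\av{F\Pi}_T\leq2F(0)$. For $0<\rho\leq1$, every $G$ with $|g(n)|=f(n)$ and every closed interval $I$ of length $T$,
\[
2\max\Bigl\{0,\max_{x\in I}\Re G(x)\Bigr\}\geq\frac\rho2\sum_{m\in\cM}f(m)-2\rho^h\av{F\Pi}_T-\frac{2^MF(0)}{\eta T}.
\]
\end{lem}

\begin{proof}
We have $\Pi(x)=\sum_\nu2^{-|\nu|}\e((\nu\cdot\lambda)x)$, so $\av{\Pi}_T\leq1+2^M/(\eta T)\leq2$. The bound for $\av{F\Pi}_T$ follows from \eqref{eq:trivial}. Write $g(m)=f(m)e^{i\theta_m}$ and consider the Riesz product
\[
R(x):=\prod_{m\in\cM}\bigl(1+\rho\cos(2\pi\lambda_mx+\theta_m)\bigr)=\sum_\nu(\rho/2)^{|\nu|}e^{-i\sum\nu_m\theta_m}\e\bigl(-(\nu\cdot\lambda)x\bigr).
\]
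The mean of $\e(\xi x)$ over $I$ has modulus at most $\min(1,1/(\pi T|\xi|))\leq2/(1+T|\xi|)$. In particular the mean of $R$ is at most $2$, and $R\geq0$. It thus suffices to bound the real part of the mean of $GR$ from below.

Expand $GR$ as a sum over pairs $(n,\nu)$. The pairs excepted in $\mathrm H(h,\eta)$ contribute $\frac\rho2\sum_{m\in\cM}f(m)$. The other pairs with $|\nu|<h$ have frequencies of modulus at least $\eta$, and contribute at most $2^MF(0)/(\eta T)$ in modulus. The pairs with $|\nu|\geq h$ contribute at most
\[
\rho^h\sum_{n,\nu}\frac{2f(n)2^{-|\nu|}}{1+T|\lambda_n-\nu\cdot\lambda|}=2\rho^h\av{F\Pi}_T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:second}]
Put $v:=N\tau\cos\beta/128$ and suppose that $\Re(e^{i\beta}F)<v$ on $[Y,T]$. With $\eta=(YT)^{-1/2}\leq1/Y$, Lemma \ref{lem:extract} provides an $\eta$-dissociated set $\cM\subseteq\cH$ with $M$ elements. It satisfies $\mathrm H(h,\eta)$. Let $\Pi$ be as in Lemma \ref{lem:riesz}.

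Apply Lemma \ref{lem:local} to $e^{i\beta}F$ with $s=v$ and $\eps=\frac12\cos\beta$. By \eqref{eq:room} there is a non-exceptional $T_0\in[2^M/\eta,T/2]$. For it the integral in the lemma is non-positive and $\av{\Pi}_{T_0}\leq2$. Therefore
\[
\av{F\Pi}_T\leq\av{F\Pi}_{T_0}\leq\frac{6v}{\cos\beta}\leq\frac{N\tau}{16}.
\]
Now take $\rho:=(M/N)^{1/(h-1)}$ in Lemma \ref{lem:riesz}, so that $\rho^hN=\rho M$. Since $\rho M\geq1/N\geq\tau/F(0)$ and $\eta T=(T/Y)^{1/2}$, condition \eqref{eq:room} gives $2^MF(0)/(\eta T)\leq\rho M\tau/8$. The right-hand side in Lemma \ref{lem:riesz} is then at least $(\frac12-\frac18-\frac18)\rho M\tau$, and the theorem follows.
\end{proof}

\section{Applications}

In this section $c$ denotes a small positive constant, not always the same. We first verify the spacing condition.

\begin{lem}\label{lem:liouville}
Fix an integer $k\geq2$ and $A>0$, and let $T$ be large. Let $\lambda_n=qn^{1/k}$ with a fixed $q\geq1$, and let $f$ be supported on $n\leq(\log T)^A$. Then every set of square-free integers up to $(\log T)^A$ satisfies $\mathrm H(h,T^{-1/2})$ with $h=\lfloor\log_2T/(2\log k)\rfloor$.
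\end{lem}

\begin{proof}
By Besicovitch's theorem \cite{Bes}, the $k$-th roots of distinct $k$-th-power-free positive integers are linearly independent over $\mathbb Q$. So, apart from the excepted case, $n^{1/k}-\sum\nu_mm^{1/k}$ is a non-zero algebraic integer. Its degree is at most $k^h\leq\sqrt{\log T}$, and its conjugates have modulus at most $h(\log T)^A$. Its norm has modulus at least $1$, so its own modulus is at least $\exp(-O(\sqrt{\log T}\log_2T))\geq T^{-1/2}$.
\end{proof}

We turn to $D$. In the divisor problem let $b(n):=d(n)n^{-3/4}/(\pi\sqrt2)$, $\lambda_n:=2\sqrt n$ and $\beta:=-\pi/4$. In the circle problem let $b(n):=r(n)n^{-3/4}/\pi$, $\lambda_n:=\sqrt n$ and $\beta:=\pi/4$. The truncated Vorono\"i formulae (see \cite[(12.4.4)]{Tit} and \cite[\S3]{Sound03}) give
\[
D(t^2)=\sum_{n\leq Z}b(n)\cos(2\pi\lambda_nt+\beta)+O(t^{-1/3}),\qquad t^2\leq Z\leq t^6.
\]
For $\Lambda\geq4$ let $K(u):=\Lambda\max(0,1-\Lambda|u|)$, a probability density, and put
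\[
f(n):=b(n)\Bigl(\frac{\sin(\pi\lambda_n/\Lambda)}{\pi\lambda_n/\Lambda}\Bigr)^2\quad(n\leq\Lambda^4),\qquad f(n):=0\quad(n>\Lambda^4).
\]
Then $F(0)\ll\Lambda^2$. Since $\sum_{n>\Lambda^4}b(n)\Lambda^2/n\ll\Lambda^{-1/2}$, integration against $K$ yields
\begin{equation}\label{eq:smooth}
\int D\bigl((t+u)^2\bigr)K(u)\dd u=\Re\bigl(e^{i\beta}F(t)\bigr)+O(\Lambda^{-1/2}),\qquad t\geq\Lambda^2.
\end{equation}
The next lemma is an elementary square-free form of the estimate that Lamzouri \cite{Lam26} derives from work of Balasubramanian and Ramachandra \cite{BR}.

\begin{lem}\label{lem:count}
For large $N$ and $\Lambda\geq4N$ there is a set $\cH$ of $N$ square-free integers $m\leq N^2$ with $f(m)\geq\tau_N:=cN^{-3/4}(\log N)^{3\kappa/4}$, where $c>0$ is absolute.
\end{lem}

\begin{proof}
Let $w:=2^{4/3}$. Let $\mathcal P$ consist of all primes in the divisor problem, and of the primes $\equiv1\pmod4$ in the circle problem. Then $\kappa+1$ is $w$ times the density of $\mathcal P$. Let $y$ be large, and give the weight $w^{\omega(q)}/q$ to each square-free product $q$ of primes of $\mathcal P$ up to $y^{1/20}$, where $\omega(q)$ is the number of prime factors. By Mertens' estimates the total weight is $\gg(\log y)^{\kappa+1}$, and the weighted mean of $\log q$ is at most $\frac16\log y$. So at least half of the weight lies on $q\leq y^{1/3}$.

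For these $q$ form $m=qp$ with $p\in\mathcal P$ and $y^{1/3}<p\leq yw^{\omega(q)}/q$. This gives $\gg y(\log y)^\kappa$ distinct square-free integers $m\leq y^{1+o(1)}$, each with $b(m)\gg(w^{\omega(q)}/m)^{3/4}\geq y^{-3/4}$. Take for $y$ a large multiple of $N(\log N)^{-\kappa}$. Finally $\lambda_m\leq2N\leq\Lambda/2$, so that $f(m)\gg b(m)$.
\end{proof}

Note that $N\tau_N\gg C_1^{1/4}V$, with an absolute implied constant, if $N=\lceil C_1\psi(V)\rceil$ with $V\geq2$ and $C_1$ large.

\begin{proof}[Proof of Corollary \ref{cor:dyadic}]
Take $N=\lceil C_1\psi(V)\rceil$ with a large absolute $C_1$, and $\Lambda=4N$. Apply Theorem \ref{thm:main} with $\eps=1/5$ to the singletons of the set $\cH$ of Lemma \ref{lem:count}. Here $S\geq N\tau_N$ and $L\ll N$. We add the range $1\leq T\leq\Lambda^2$ to the exceptional set, whose logarithmic measure remains $O(N)$. For all other $T\geq1$, the left-hand side of \eqref{eq:smooth} is at least $2V$ on a set $\mathcal A\subseteq[T,6T/5]$ with $\meas\mathcal A\geq Te^{-O(N)}$.

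Let $\mathcal B$ be the set of $t\in[T-1,6T/5+1]$ with $D(t^2)\geq V$. The convolution $1_{\mathcal A}*K$ takes values in $[0,1]$ and is supported in this interval. Using Cram\'er's bound $\int_1^XD(x)^2\dd x\ll X$ \cite{Cra}, we get
\[
V\meas\mathcal A\leq\int\bigl(D(t^2)-V\bigr)(1_{\mathcal A}*K)(t)\dd t\leq\int_{\mathcal B}D(t^2)\dd t\ll(T\meas\mathcal B)^{1/2}.
\]
Thus $\meas\mathcal B\geq Te^{-O(N)}$. The first assertion follows with $X=(T-1)^2$, since $(6T/5+1)^2\leq2X$. For the second, take $V=\eps W(Z)$ to treat all $X\leq Z$ at once, and note that $\psi(V)\ll\eps^4\log Z$ for large $Z$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:product}]
Let $V$ be the larger of $W(X)$ and $\sup_{[1,X]}D$. Corollary \ref{cor:dyadic} shows that $\sup_{[1,X]}D\gg W(X)$, so it suffices to prove $\sup_I(\pm D)\gg_\delta W(X)^4/V^3$. Put
\[
T:=X^\delta/10,\qquad Y:=T^{1/2},\qquad\Lambda:=(\log X)^8.
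\]
There is a closed interval $I'$ of length $T$ with $(t+u)^2\in I$ for all $t\in I'$ and $|u|\leq1$. Let $h\asymp\log_2X$ be as in Lemma \ref{lem:liouville} with $k=2$.

Suppose first that $V\leq\log X$. Take $N=\lceil C_1\psi(V)\rceil$, the set $\cH$ of Lemma \ref{lem:count}, and $M=\lfloor c\log X\rfloor$ with $c=c(\delta)$. Then \eqref{eq:room} holds, and $N\geq2M$ because $\psi(V)\gg\log X$. By \eqref{eq:smooth} we have $\Re(e^{i\beta}F)\leq2V$ on $[Y,T]$. For large $C_1$ this excludes the first alternative of Theorem \ref{thm:second}. Since $\log N\ll h$, the second alternative with $G=\pm e^{i\beta}F$ gives
\[
\max_{t\in I'}\Bigl(\pm\Re\bigl(e^{i\beta}F(t)\bigr)\Bigr)\gg M\tau_N\gg_\delta\frac{V\log X}{\psi(V)}\gg\frac{W(X)^4}{V^3}.
\]
The last quantity is at least $(\log X)^{-2}$, which dominates the error in \eqref{eq:smooth}. The claim follows.

If $V>\log X$, then $W(X)^4/V^3\leq1$. Apply Lemma \ref{lem:riesz} on $I'$ with $\cM=\{1\}$, $\eta=1/Y$ and a constant $\rho$ so small that $\rho^hF(0)=o(1)$. Together with \eqref{eq:smooth} it gives $\sup_I(\pm D)\gg1$.
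\end{proof}

For the Piltz problem we rotate the high frequencies into a sector by means of a Gamma density, the kernel used by Lamzouri \cite{Lam26}. We apply it to translates of $F$, and pay for the low frequencies by the trivial bound.

\begin{proof}[Proof of Corollary \ref{cor:piltz}]
Put $\sigma:=(k+1)/(2k)$, $\alpha:=1-\sigma-a/k>0$ and $z:=k^{1+\alpha/\sigma}$. Then
\[
\vartheta_k=\sigma(k-1)+\sigma(1-\sigma)(z-k)/\alpha.
\]
(As $z-k>(\alpha/\sigma)k\log k$, this exceeds Hafner's exponent $\sigma(k-1)+(1-\sigma)k\log k$.) Fix $\vartheta<\vartheta_k$ and a sign. Suppose, for a contradiction, that $\pm\Delta_k(x)\leq(x\log x)^{1-\sigma}(\log_2x)^\vartheta$ for all large $x$. Let $T$ be large and put
\[
Y:=T^{1/2},\qquad\ell:=\log_2T,\qquad V:=(\log T)^{1-\sigma}\ell^\vartheta,\qquad Z:=(\log T)^2.
\]
With $\lambda_n:=kn^{1/k}$ and $f(n):=d_k(n)n^{-\sigma}\exp(-\pi^2(n/Z)^{2/k})$, Soundararajan \cite[\S4]{Sound03} proved that for $t\geq2$
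\[
\frac{Z^{1/k}}{\sqrt\pi}\int_{\mathbb R}\Delta_k(t^ke^{u/t})e^{-u^2Z^{2/k}}\dd u=\frac{t^{(k-1)/2}}{\pi\sqrt k}\sum_{n\geq1}f(n)\cos\Bigl(2\pi\lambda_nt+\frac{k-3}4\pi\Bigr)+O(t^{k/2-3/5}Z).
\]
The terms with $n>Z^2$ add up to $o(1)$, and we redefine $f$ to be zero there. Note that $F(0)\ll Z$. For $t\geq Y/2$ the range $|u|>t$ is negligible, because $\Delta_k(x)\ll1+x^2$. Our assumption thus gives
\begin{equation}\label{eq:assume}
\Re\bigl(e^{i\beta}F(t)\bigr)\leq O(V),\qquad Y/2\leq t\leq2T,
\end{equation}
where $e^{i\beta}=\pm e^{i(k-3)\pi/4}$ and $|\beta|\leq\pi$. By the definition of $a$, either $|\beta|<\pi/2$ or $|\beta|=(1+a)\pi/2$.

For $0<\delta<\min(1,k\alpha)$ put
\[
u_0:=\frac{\vartheta-k+1}{1-\sigma},\qquad u_1:=\frac{z\log k-\vartheta-\delta}{\sigma},\qquad\Theta:=\Bigl(\alpha-\frac\delta k\Bigr)(u_1-u_0)+z-k-z\log\frac zk.
\]
As $\delta\to0$, $\Theta$ tends to $\alpha(\vartheta_k-\vartheta)/(\sigma(1-\sigma))>0$. Fix $\delta$ so small that $\Theta>2\delta$. Then $u_1>u_0$, since $z-k\leq z\log(z/k)$. Let $N_i:=\ell^{u_i}\log T$ for $i=0,1$. We have
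\begin{equation}\label{eq:low}
\sum_{n\leq N_0}f(n)\ll N_0^{1-\sigma}\ell^{k-1}=V.
\end{equation}

\emph{Step 1: rotation.} Suppose that $\beta=(1+a)\pi/2$. Average \eqref{eq:assume} at the points $t-v$, $v>0$, against the probability density proportional to $v^{a+\delta-1}e^{-2\pi\Lambda v}$, where $\Lambda:=cN_0^{1/k}$. This multiplies the $n$-th coefficient by $(1+i\lambda_n/\Lambda)^{-a-\delta}$, and the range $v>Y/2$ contributes $O(F(0)/Y)$. Let
\[
G_0(t):=\sum_{n>N_0}e^{i\beta}f(n)(1+i\lambda_n/\Lambda)^{-a-\delta}\e(\lambda_nt).
\]
By \eqref{eq:low} we have $\Re G_0\leq O(V)$ on $[Y,T]$. If $c=c(\delta)$ is small, the arguments of the coefficients of $G_0$ lie between $(1-\delta)\pi/2$ and $(1-\delta/2)\pi/2$. Hence $G_0$ satisfies \eqref{eq:sector} with a fixed angle, and its $n$-th coefficient has modulus $\gg f(n)(N_0/n)^{(a+\delta)/k}$. If $\beta=-(1+a)\pi/2$, we get a series $G_0$ with the same three properties by using $t+v$. If $|\beta|<\pi/2$, we simply take the part $n>N_0$ of $e^{i\beta}F$.

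\emph{Step 2: the set $\cH$.} Let $j:=\lfloor z\log\ell\rfloor$. Let $\cH$ consist of the integers $qp\in(N_1/2,N_1]$ with $p$ prime and $q$ a product of $j$ distinct primes up to $N_1^{1/(3j)}$. These integers are square-free and exceed $N_0$. The reciprocals of the primes up to $N_1^{1/(3j)}$ add up to $(1+o(1))\log\ell$, even after any $j$ of them are removed. Therefore
\[
N:=\#\cH\gg\frac{N_1}{\ell}\cdot\frac{((1+o(1))\log\ell)^j}{j!}=N_1\ell^{z-1-z\log z+o(1)}.
\]
On $\cH$ we have $f\geq\tau:=ck^jN_1^{-\sigma}$, and the coefficients of $G_0$ have modulus at least $\tau_0:=c\tau(N_0/N_1)^{(a+\delta)/k}$. With $M:=\lfloor c\log T\rfloor$, the choice of $u_0$ and $u_1$ gives
\[
N\tau_0\geq V\ell^{\Theta+o(1)},\qquad M\tau=V\ell^{\delta+o(1)}.
\]
In particular $N\geq2M$.

\emph{Step 3: conclusion.} If the constant in $M$ is small, Lemma \ref{lem:extract} applies to $G_0$ and $\tau_0$. Since $\Re G_0\leq O(V)$ and $V=o(N\tau_0)$, it yields a $T^{-3/4}$-dissociated set $\cM\subseteq\cH$ with $M$ elements. By Lemma \ref{lem:liouville} this set satisfies $\mathrm H(h,T^{-3/4})$ with $h\asymp\ell$. Choose a constant $\rho>0$ with $\rho^hF(0)\leq1$. Then Lemma \ref{lem:riesz}, applied to the undamped series $e^{i\beta}F$, gives
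\[
\max_{t\in[T,2T]}\Re\bigl(e^{i\beta}F(t)\bigr)\gg M\tau=V\ell^{\delta+o(1)}.
\]
This contradicts \eqref{eq:assume}.
\end{proof}

\section{The limits of the method}\label{sec:limits}

We close with examples showing in what sense Theorem \ref{thm:main} is optimal.

For the constant, take $F(x)=\sum_{n\leq M}\e(nx)/n$ and singletons, so that $S\sim\log M$. The imaginary part of $F$ is bounded, and $-O(1)\leq\Re F\leq S$. Hence
\[
\Re\bigl(e^{i\beta}F(x)\bigr)\leq\max(\cos\beta,0)\,S+O(1)\quad\text{for all }x.
\]
Thus $\cos\beta$ cannot be increased, and no positive constant is admissible when $\pi/2\leq|\beta|\leq\pi$.

For the first term of $L$, take $f(1)=\dots=f(M)=1$ and independent frequencies distributed uniformly in $[1,2]$. Hoeffding's inequality on a net of spacing $1/M$ shows that, with positive probability,
\begin{equation}\label{eq:random}
|F(x)|\leq\frac{M}{\pi x}+O\bigl(\sqrt{M\log(2MT)}\bigr),\qquad1\leq x\leq T.
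\end{equation}
So $|F|\leq M/2$ on $[1,e^{cM}]$ for large $M$, and the exceptional set has logarithmic measure $\gg M$. For the second term of $L$, consider
\[
\e(x)+A\int_0^\infty\xi e^{-\xi}\e(\xi x)\dd\xi=\e(x)+\frac{A}{(1-2\pi ix)^2}.
\]
Its real part is at most $-1$ for $1\leq x\leq c\sqrt A$. Replacing the integral by a fine Riemann sum gives a series with $S=1$ and $F(0)\asymp A$ whose exceptional set has logarithmic measure $\gg\log A$.

The sets $\cM_j$ connect Theorem \ref{thm:main} with lower bounds for power sums; compare \cite[Chapter 5]{Mon}. Suppose that $F$ has exactly $M$ terms, all with coefficient $1$, and that $M^C\leq T\leq e^M$ with $C$ large. Using $J=\lfloor c\log T/\log(2M/\log T)\rfloor$ sets of size $\lfloor M/J\rfloor$, we obtain for arbitrary frequencies
\[
\max_{x\in[\sqrt T,T]}\Re F(x)\gg\Bigl(\frac{M\log T}{\log(2M/\log T)}\Bigr)^{1/2}.
\]
Here \eqref{eq:Sour} and \eqref{eq:Lam} give only the order $\log T$. By \eqref{eq:random}, our bound is best possible up to the square root of the logarithm in the denominator. We do not know the true order in this range.

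Finally, Lemma \ref{lem:riesz} isolates what is missing for $\Delta$ and $P$. Both signs would follow unconditionally, in all the intervals of Corollary \ref{cor:product}, if for each fixed $\delta>0$ a positive proportion of the $\lfloor\log X\rfloor$ square-free integers with the largest $b(n)$ formed an $X^{-\delta}$-dissociated set. The norm argument of Lemma \ref{lem:liouville} controls only sums of $O(\log_2X)$ square roots, and we have no unconditional substitute for it.

\end{document}
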